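\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TP}{{\mathbb T_P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title[Decay of Periodic Entropy Solutions]{A Direct Proof of the Decay
of Periodic Entropy Solutions to Anisotropic Degenerate
Parabolic-Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen and Perthame that, under a
nonlinearity-diffusivity condition, bounded periodic entropy solutions
of anisotropic degenerate parabolic-hyperbolic equations converge to
their mean. Earlier proofs pass to the limit in a sequence of translated
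or rescaled solutions and then analyze the limiting object. Here we work
with the solution itself. The product rule, applied to the Fourier
coefficients of two entropies, shows that each nonzero Fourier mode
tends to zero in quadratic time average, and the $L^1$ contraction
shows that only finitely many modes matter.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the behavior as $t\to\infty$ of the solution of
\begin{equation}\label{eq}
\p_t u+\nabla_x\cdot f(u)=\nabla_x\cdot(A(u)\nabla_x u),
\qquad x\in\R^d,\quad t>0,
\end{equation}
\begin{equation}\label{data}
u|_{t=0}=u_0\in L^\infty(\R^d),
\end{equation}
when $u_0$ has period $P_i>0$ in $x_i$ for $i=1,\dots,d$. The cell
$\TP=\prod_{i=1}^d[0,P_i]$ is identified with a torus. The flux
$f:\R\to\R^d$ and the symmetric matrix $A=(a_{ij})\ge0$ are only
required to satisfy
\begin{equation}\label{ass}
a:=f'\in L^\infty_{\rm loc}(\R;\R^d),\qquad
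(\sigma_{ik}):=A^{1/2}\in L^\infty_{\rm loc}(\R;\R^{d\times d}).
\end{equation}

Entropy solutions of \eqref{eq} were studied by Carrillo \cite{Ca} for
isotropic diffusion. The anisotropic well-posedness theory is due to
Chen and Perthame \cite{CP03}; see also \cite{BK}. In \cite{CP09}, Chen
and Perthame obtained the following decay theorem. Our purpose is to
prove it more simply, under the same hypotheses.

\begin{theorem}[Main theorem]\label{thm:decay}
Let \eqref{ass} hold, and let $u\in L^\infty([0,\infty)\times\R^d)$ be
the periodic entropy solution of \eqref{eq}--\eqref{data}. Suppose that,
for every $\delta>0$,
\begin{equation}\label{nd}
\omega_\delta(\lambda):=\sup_{|\tau|+|\kappa|\ge\delta}
\int_{|\xi|\le\|u_0\|_\infty}
\frac{\lambda\,d\xi}{\lambda+|\tau+a(\xi)\cdot\kappa|^2
+(\kappa^\top A(\xi)\kappa)^2}
\longrightarrow0\quad\text{as }\lambda\to0^+,
\end{equation}
where $(\tau,\kappa)\in\R\times\R^d$. Then
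\begin{equation}\label{decay}
\lim_{t\to\infty}\|u(t,\cdot)-\bar u\|_{L^1(\TP)}=0,
\qquad\text{where}\quad
\bar u:=\frac1{|\TP|}\int_\TP u_0(x)\,dx .
\end{equation}
\end{theorem}

For $A=0$, decay in several space dimensions was proved under various
nonlinearity conditions in \cite{EE,CF,DV,Da,Pa13}. The proof of
Theorem \ref{thm:decay} in \cite{CP09} uses a velocity averaging lemma
\cite{LPT} to extract a strong limit of the translates $u(t+k,x)$. It
then shows that the limit solves a kinetic equation without defect
measure, and finds that the limit is constant by a second averaging
argument, with a time cutoff and a space-time Fourier transform. Frid
and Li \cite{FL} extend this scheme to almost periodic data, and obtain
the compactness from the $L^1$ contraction. Panov \cite{Pa20} proves a
stronger theorem, with a continuous flux and a necessary and sufficient
condition for decay, by means of rescaled solutions, Young measures, and
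$H$-measures. We do not treat these extensions.

The idea of the present proof is as follows. Fix a frequency
$\kappa\ne0$, and let $c(t,\xi)$ be the corresponding Fourier
coefficient of the kinetic function of $u$. Up to the entropy
dissipation, whose total amount is finite, it obeys $\p_tc=-z(\xi)c$
with $z=i\,a\cdot\kappa+\kappa^\top A\kappa$. Formally, therefore,
\[
\big(z(\xi)+\overline{z(\eta)}\big)\,c(t,\xi)\,\overline{c(t,\eta)}
\]
is the time derivative of a bounded quantity and has time average zero.
By \eqref{nd}, the first factor is nonzero for a.e.\ $(\xi,\eta)$.
Dividing by it and integrating in $(\xi,\eta)$ shows that
$|\hat u(t,\kappa)|^2$ has time average zero. This computation becomes
rigorous once it is tested against smooth functions of $\xi$ and $\eta$.
No subsequence is extracted and no limit solution is constructed. We
need no averaging lemma, Young measure, $H$-measure, or Fourier
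transform in time.

The closest earlier argument is that of Debussche and Vovelle \cite{DV}
for $A=0$. They also write a square as an integral over two velocities
and average it in time, as in the classical proof of Wiener's theorem on
measures without atoms (see \cite{Ka}). They do so for the explicit
solution of the free transport equation, which they reach through time
translates, compactness, and the uniqueness of measure-valued solutions.
Our contribution is to replace that whole passage by the product rule
for $u$ itself, which covers the diffusion at no extra cost. Pairing two
entropy balances is an old idea, found in compensated compactness
\cite{Ta} and in the interaction identity used in \cite{GP}. The control
of high frequencies by the contraction property appears in
\cite{DV,Pa13,Pa20,FL}. The symbol $z$, the finite dissipation, and the
monotonicity in time are all used in \cite{CP09}.

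Section 2 records the facts about entropy solutions that we need, none
of which involves \eqref{nd}. Section 3 contains the proof of
Theorem \ref{thm:decay}.

\section{Entropy Solutions and Their Basic Properties}

For a periodic function $w$, we write
\[
\av{w}:=\frac1{|\TP|}\int_\TP w\,dx,\qquad
\hat w(\kappa):=\av{w\,e^{-i\kappa\cdot x}}\quad\text{for}\quad
\kappa\in\Lambda:=\prod_{j=1}^d\frac{2\pi}{P_j}\Z .
\]
The notion of solution is that of \cite{CP03,CP09}, with integrability
understood locally, as it must be for periodic functions.

\begin{definition}\label{def}
A function $u\in L^\infty([0,\infty)\times\R^d)$ is an entropy solution
of \eqref{eq}--\eqref{data} if the following conditions hold.

\noindent{\rm(i)}
$D_k:=\sum_i\p_{x_i}\int_0^u\sigma_{ik}(\xi)\,d\xi$ belongs to
$L^2_{\rm loc}$ for $k=1,\dots,d$.

\noindent{\rm(ii)}
$\sum_i\p_{x_i}\int_0^u\sqrt{\psi(\xi)}\,\sigma_{ik}(\xi)\,d\xi
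=\sqrt{\psi(u)}\,D_k$ for each $k$ and each $0\le\psi\in C_0(\R)$.

\noindent{\rm(iii)}
For every smooth convex $S$, with $(q^S)'=S'a$ and
$(r^S_{ij})'=S'a_{ij}$,
\begin{equation}\label{entropy}
\p_tS(u)+\nabla_x\cdot q^S(u)-\sum_{i,j}\p^2_{x_ix_j}r^S_{ij}(u)=-\mu_S
\qquad\text{in }\D'((0,\infty)\times\R^d),
\end{equation}
where $\mu_S$ is a Radon measure with $\mu_S\ge S''(u)\sum_kD_k^2$.

\noindent{\rm(iv)}
$\operatorname{ess\,lim}_{t\to0^+}u(t,\cdot)=u_0$ in
$L^1_{\rm loc}(\R^d)$.
\end{definition}

We quote only the maximum principle and the $L^1$ contraction, which
belong to the well-posedness theory \cite{CP03,BK}. The periodic form
below can be found in \cite[Section 1 and Lemma 2.3]{Pa20}.

\begin{theorem}\label{thm:wp}
Let \eqref{ass} hold, and let $u,v$ be $\TP$-periodic entropy solutions
with initial data $u_0,v_0$. Then, for a.e.\ $t>0$,
\begin{equation}\label{contr}
\|u(t,\cdot)\|_\infty\le\|u_0\|_\infty,\qquad
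\av{|u(t,\cdot)-v(t,\cdot)|}\le\av{|u_0-v_0|}.
\end{equation}
\end{theorem}

Beyond this theorem, we use only (iv) and \eqref{entropy} with
$\mu_S\ge0$. For periodic $u$, we regard \eqref{entropy} as an identity
on $(0,\infty)\times\TP$. Testing it with functions of $t$ alone gives
\[
\frac{d}{dt}\int_\TP S(u(t,x))\,dx=-\mu_S(dt\times\TP)
\qquad\text{in }\D'(0,\infty).
\]
Thus $\av{S(u(t,\cdot))}$ is nonincreasing outside a null set of times.
Since it is bounded,
\begin{equation}\label{finite}
\mu_S\big((0,\infty)\times\TP\big)<\infty .
\end{equation}
The choices $S(u)=\pm u$, together with (iv), give $\hat u(t,0)=\bar u$.
The choice $S(u)=(u-\bar u)^2$ and Parseval's identity then show that,
outside a null set,
\begin{equation}\label{I}
I(t):=\av{|u(t,\cdot)-\bar u|^2}
=\sum_{\kappa\in\Lambda\setminus\{0\}}|\hat u(t,\kappa)|^2
\qquad\text{is nonincreasing.}
\end{equation}
The equation also shows that each $\hat u(\cdot,\kappa)$ agrees a.e.\
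with a Lipschitz function. Hence $t\mapsto u(t,\cdot)\in L^2(\TP)$ has a
weakly continuous representative, which defines $u(t,\cdot)$ for every
$t$ in \eqref{decay}.

Finally, the kinetic function
$\chi(\xi;u):={\bf 1}_{\{0<\xi<u\}}-{\bf 1}_{\{u<\xi<0\}}$ of \cite{LPT}
satisfies
\begin{equation}\label{chi}
\int_\R g(\xi)\,\chi(\xi;u)\,d\xi=\int_0^ug(\xi)\,d\xi
\qquad\text{for }g\in L^1_{\rm loc}(\R).
\end{equation}

\section{Time Averages of the Fourier Modes: Proof of Theorem
\ref{thm:decay}}

Let $M:=\|u_0\|_\infty$ and $J:=[-M,M]$, so that $u$ takes its values in
$J$. There are four steps. In the first three,
$\kappa\in\Lambda\setminus\{0\}$ is fixed, and we set
\[
z(\xi):=i\,a(\xi)\cdot\kappa+\kappa^\top A(\xi)\kappa,\qquad
c(t,\xi):=\av{\chi(\xi;u(t,\cdot))\,e^{-i\kappa\cdot x}},
\]
\[
U_g(t):=\int_Jg(\xi)\,c(t,\xi)\,d\xi
\qquad\text{for }g\in L^\infty(J;\mathbb C).
\]
We have $z\in L^\infty(J)$ and $|c|\le1$, and each $U_g$ is bounded. By
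\eqref{chi}, $U_g(t)$ is the $\kappa$-th Fourier coefficient of
$G(u(t,\cdot))$ for any primitive $G$ of $g$. In particular,
$U_1(t)=\hat u(t,\kappa)$.

\medskip
{\em 1. One entropy}. Let $g:\R\to\R$ be smooth and nondecreasing, so
that $g=S'$ with $S$ convex. The $\kappa$-th Fourier coefficient of
\eqref{entropy} is
\[
U_g'+U_{zg}=-\nu_g\quad\text{in }\D'(0,\infty),\qquad
\nu_g(E):=\frac1{|\TP|}\int_{E\times\TP}e^{-i\kappa\cdot x}\,d\mu_S .
\]
By \eqref{finite}, the measure $\nu_g$ has finite total variation on
$(0,\infty)$. Therefore $W_g(t):=U_g(t)-\nu_g((t,\infty))$ is bounded,
and
\begin{equation}\label{W}
W_g'=-U_{zg},\qquad W_g(t)-U_g(t)\to0\quad\text{as }t\to\infty .
\end{equation}
In particular, $W_g$ is Lipschitz after a change on a null set of times,
which does not affect the time integrals below.

\medskip
{\em 2. Two entropies}. Let $h$ be another smooth nondecreasing
function. By \eqref{W} and the product rule, for a.e.\ $t$,
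\[
-\big(W_g\overline{W_h}\big)'
=U_{zg}\overline{W_h}+W_g\overline{U_{zh}}
=U_{zg}\overline{U_h}+U_g\overline{U_{zh}}+o(1),
\]
where the last term is bounded and tends to zero as $t\to\infty$. Since
$W_g\overline{W_h}$ is bounded, averaging over $(0,T)$ gives
\begin{equation}\label{pair}
\frac1T\int_0^T\big(U_{zg}\overline{U_h}+U_g\overline{U_{zh}}\big)\,dt
\to0\qquad\text{as }T\to\infty .
\end{equation}
Put $Z(\xi,\eta):=z(\xi)+\overline{z(\eta)}$ and, for
$\psi\in L^1(J^2;\mathbb C)$,
\[
B_T(\psi):=\frac1T\int_0^T\!\!\iint_{J^2}
\psi(\xi,\eta)\,c(t,\xi)\,\overline{c(t,\eta)}\,d\xi\,d\eta\,dt,
\qquad\text{so that}\quad|B_T(\psi)|\le\|\psi\|_{L^1}.
\]
Then \eqref{pair} states that
\begin{equation}\label{key}
B_T(Z\psi)\to0\qquad\text{as }T\to\infty
\end{equation}
for $\psi=g(\xi)h(\eta)$. These products span a dense subspace of
$L^1(J^2;\mathbb C)$, because $g$ and $h$ can approximate the indicators
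of any half-lines $(s,\infty)$. Since
$|B_T(Z\psi)|\le\|Z\|_\infty\|\psi\|_{L^1}$ for all $T$, \eqref{key}
holds for every $\psi\in L^1(J^2;\mathbb C)$.

\medskip
{\em 3. Decay of one mode}. For $\lambda>0$, take
$\psi=\overline Z/(\lambda+|Z|^2)$ in \eqref{key}. This gives
\[
\limsup_{T\to\infty}B_T(1)\le\|1-Z\psi\|_{L^1}
=\iint_{J^2}\frac{\lambda\,d\xi\,d\eta}{\lambda+|Z(\xi,\eta)|^2}.
\]
Because $A\ge0$,
\[
|Z(\xi,\eta)|^2\ge|a(\xi)\cdot\kappa-a(\eta)\cdot\kappa|^2
+(\kappa^\top A(\xi)\kappa)^2 .
\]
Applying \eqref{nd} for each $\eta$, with $\tau=-a(\eta)\cdot\kappa$ and
$\delta=|\kappa|$, we bound the double integral by
$2M\omega_{|\kappa|}(\lambda)$. Letting $\lambda\to0$, we obtain
\begin{equation}\label{mode}
\frac1T\int_0^T|\hat u(t,\kappa)|^2\,dt=B_T(1)\to0
\qquad\text{as }T\to\infty .
\end{equation}

\medskip
{\em 4. Conclusion}. Let $F_N$ be the Fej\'er kernels on $\TP$. They are
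nonnegative trigonometric polynomials with $\int_\TP F_N\,dy=1$, and
they form an approximate identity. For each $y$, the translate
$u(t,x-y)$ is an entropy solution with initial data $u_0(x-y)$. Hence
\eqref{contr} and Fubini's theorem give, for a.e.\ $t$,
\[
\av{|u-F_N*u|^2}\le2M\av{|u-F_N*u|}
\le2M\int_\TP F_N(y)\av{|u_0-u_0(\cdot-y)|}\,dy=:\varepsilon_N .
\]
The number $\varepsilon_N$ does not depend on $t$, and
$\varepsilon_N\to0$ by the continuity of translations in $L^1(\TP)$.

Let $\Lambda_N$ be the finite set of frequencies of $F_N$. Outside
$\Lambda_N$, the functions $u$ and $u-F_N*u$ have the same Fourier
coefficients, so
\[
I(t)\le\varepsilon_N
+\sum_{\kappa\in\Lambda_N\setminus\{0\}}|\hat u(t,\kappa)|^2
\qquad\text{for a.e. }t .
\]
By the monotonicity \eqref{I} and by \eqref{mode},
\[
\operatorname*{ess\,lim}_{t\to\infty}I(t)
=\lim_{T\to\infty}\frac1T\int_0^TI(t)\,dt\le\varepsilon_N
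\qquad\text{for every }N .
\]
The essential limit is thus zero. It is a true limit, since the weak
continuity of $t\mapsto u(t,\cdot)$ makes $I$ lower semicontinuous. As
$\|u(t,\cdot)-\bar u\|_{L^1(\TP)}\le|\TP|\,I(t)^{1/2}$, this proves
\eqref{decay}. \qed

\begin{thebibliography}{99}

\bibitem{BK} M. Bendahmane and K.~H. Karlsen,
\textit{Renormalized entropy solutions for quasi-linear anisotropic
degenerate parabolic equations},
SIAM J. Math. Anal. \textbf{36} (2004), 405--422.

\bibitem{Ca} J. Carrillo,
\textit{Entropy solutions for nonlinear degenerate problems},
Arch. Rational Mech. Anal. \textbf{147} (1999), 269--361.

\bibitem{CF} G.-Q. Chen and H. Frid,
\textit{Decay of entropy solutions of nonlinear conservation laws},
Arch. Rational Mech. Anal. \textbf{146} (1999), 95--127.

\bibitem{CP03} G.-Q. Chen and B. Perthame,
\textit{Well-posedness for non-isotropic degenerate parabolic-hyperbolic
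equations},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003),
645--668.

\bibitem{CP09} G.-Q. Chen and B. Perthame,
\textit{Large-time behavior of periodic entropy solutions to anisotropic
degenerate parabolic-hyperbolic equations},
Proc. Amer. Math. Soc. \textbf{137} (2009), 3003--3011; arXiv:0810.2862.

\bibitem{Da} C.~M. Dafermos,
\textit{Long time behavior of periodic solutions to scalar conservation
laws in several space dimensions},
SIAM J. Math. Anal. \textbf{45} (2013), 2064--2070.

\bibitem{DV} A. Debussche and J. Vovelle,
\textit{Long-time behavior in scalar conservation laws},
Differential Integral Equations \textbf{22} (2009), 225--238;
arXiv:0812.3537.

\bibitem{EE} B. Engquist and W. E,
\textit{Large time behavior and homogenization of solutions of
two-dimensional conservation laws},
Comm. Pure Appl. Math. \textbf{46} (1993), 1--26.

\bibitem{FL} H. Frid and Y. Li,
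\textit{Asymptotic decay of Besicovitch almost periodic entropy
solutions to anisotropic degenerate parabolic-hyperbolic equations},
arXiv:1806.05439.

\bibitem{GP} F. Golse and B. Perthame,
\textit{Optimal regularizing effect for scalar conservation laws},
Rev. Mat. Iberoam. \textbf{29} (2013), 1477--1504; arXiv:1112.2309.

\bibitem{Ka} Y. Katznelson,
\textit{An Introduction to Harmonic Analysis}, Third edition,
Cambridge University Press: Cambridge, 2004.

\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor,
\textit{A kinetic formulation of multidimensional scalar conservation
laws and related equations},
J. Amer. Math. Soc. \textbf{7} (1994), 169--191.

\bibitem{Pa13} E.~Yu. Panov,
\textit{On decay of periodic entropy solutions to a scalar conservation
law},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013),
997--1007.

\bibitem{Pa20} E.~Yu. Panov,
\textit{Decay of periodic entropy solutions to degenerate nonlinear
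parabolic equations},
J. Differential Equations \textbf{269} (2020), 862--891. Statement
numbers refer to arXiv:1901.05036.

\bibitem{Ta} L. Tartar,
\textit{Compensated compactness and applications to partial differential
equations}, In: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium,
Vol.~4, ed. R.~J. Knops, Pitman, 1979.

\end{thebibliography}
\end{document}
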